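\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Thick}{\mathsf{Thick}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Theorem}{Theorem}
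\newtheorem{stheorem}{Theorem}[section]
\newtheorem{sproposition}[stheorem]{Proposition}
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{squest}[stheorem]{Question}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\newtheorem{sexample}[stheorem]{Example}
\newtheorem{sremark}[stheorem]{Remark}

\begin{document}

\title{The derived category of a complete intersection space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complete intersection, cochain algebra, proxy small, thick subcategory, elliptic space, pro-$p$ group}
\subjclass[2020]{55P43, 13D09 (primary); 55P35, 20E18, 16T05 (secondary)}

\begin{abstract}
We determine the finite complexes $X$ whose mod $p$ cochain algebra is proxy small as a bimodule over itself. They are those for which the pro-$p$ fundamental group is virtually nilpotent and the loop space homology of the universal pro-$p$ cover grows polynomially. Equivalently, every finitely generated module over the cochains of $X\times X$ is proxy small. We deduce a corresponding result for classifying spaces of finite and compact Lie groups. We also prove that a pro-$p$ group with finite cohomology is virtually nilpotent if and only if every finitely generated module over its cochain algebra is proxy small.
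\end{abstract}

\maketitle

\section{Introduction}

A property of commutative rings that can be phrased inside the derived category makes sense for ring spectra, and so for spaces, by way of their cochain algebras. With such transfers in view, Dwyer, Greenlees, and Iyengar \cite{DGI1,DGI2} called a nonzero module \emph{virtually small} when some nonzero perfect module can be made from it by finitely many shifts, cones and retracts. They asked whether complete intersections are the only local rings over which every complex with finitely generated homology is virtually small, and Pollitz \cite{Pol} proved that they are. For algebras, Letz \cite{Letz} and Briggs, Iyengar, Letz, and Pollitz \cite{BILP} then showed that it is enough to test the slightly stronger property of proxy smallness on one object, the algebra regarded as a bimodule.

These proofs rely on presenting a ring as a quotient of a regular one, which is not possible for $C^*(X;\F_p)$. In topology the complete intersection property is measured instead by polynomial growth of loop space homology. For spaces with finite fundamental group, Benson, Greenlees, and Shamir \cite{BGS} showed that this growth condition holds exactly when a perfect bimodule can be reached from the diagonal by successive cones of \emph{self-maps of nonzero degree}. Their growth estimate comes from that restriction, since such a cone lowers the rate of growth by at most one. Arbitrary cones and retracts give no estimate of this kind.

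We remove the restriction, and we allow any fundamental group. Write $\wt X$ for the universal pro-$p$ cover of $X$ (see Section \ref{covers}). Our main result is the following.

\begin{Theorem}
For a finite connected CW complex $X$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item The pro-$p$ completion of $\pi_1X$ is virtually nilpotent, and $\h_*(\Omega\wt X;\F_p)$ has polynomial growth.
\item $C^*(X;\F_p)$ is virtually small as a bimodule over itself.
\item Every $C^*(X\times X;\F_p)$-module with finitely generated cohomology is proxy small.
\end{enumerate}
\end{Theorem}

For simply connected $X$, condition (1) says that $X$ is elliptic at $p$. For a finite group $G$ it follows that $C^*(BG;\F_p)$ is virtually small as a bimodule if and only if $\h_*(\Omega BG^\wedge_p;\F_p)$ has polynomial growth (Corollary \ref{groups}).

One would like to have $X$ in place of $X\times X$ in (3). We prove this version for pro-$p$ groups with finite cohomology, and for all $X$ that satisfy the second half of (1) (Theorems \ref{prop} and \ref{single}). We do not settle it in general; see Remark \ref{open}.

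\section{Preliminaries}

Throughout, $k=\F_p$, and homology and cohomology have coefficients in $k$. Subgroups of profinite groups are closed unless stated otherwise. For a profinite set $\Omega$, the ring of locally constant functions $\Omega\to k$ is denoted $\CC(\Omega)$.

\subsection{Artinian Algebras}

By a \emph{cochain algebra} we mean an augmented $E_\infty$-algebra $A$ over $k$ with $\h^{<0}(A)=0$ and $\h^0(A)=k$. It is \emph{artinian} if $\h(A)$ is finite dimensional. Let $\D(A)$ be the derived category of $A$-modules, and $\D^f(A)$ the subcategory of modules whose cohomology is finitely generated over $\h(A)$. Tensor products over cochain algebras are derived, and unadorned ones are over $k$.

We say that $M$ \emph{finitely builds} $N$ if $N$ lies in the thick subcategory $\Thick M$ generated by $M$. The \emph{perfect} modules are those in $\Thick A$; they are the compact objects of $\D(A)$. A nonzero module $M$ is \emph{virtually small} if it finitely builds a nonzero perfect module $W$. It is \emph{proxy small} if $W$ can be chosen so that $M$ is in the localizing subcategory generated by $W$. The zero module has both properties by convention.

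\begin{chunk}\label{bar}
Let $\ov A$ be the fiber of $A\to k$. The bar construction filters $k\otimes_AM$ with layers $(\shift\ov A)^{\otimes s}\otimes M$ for $s\geq0$. Hence, if $\h^{<n}(M)=0$, the map $\h^n(M)\to\h^n(k\otimes_AM)$ is injective. If also $\h^n(M)\neq0$, there is therefore a morphism $M\to\shift^{-n}k$ that is surjective in cohomology. By induction, a module with finite dimensional cohomology is an iterated extension of shifts of $k$, with $\shift^{-n}k$ occurring $\dim\h^n(M)$ times. In particular, $\D^f(A)=\Thick k$ when $A$ is artinian.
\end{chunk}

The next lemma is a standard form of Hopkins' argument \cite{Hop}; compare \cite{Mat}.

\begin{lemma}\label{hopkins}
Let $A$ be artinian and let $M$ be a nonzero $A$-module.
\begin{enumerate}
\item If $\h(k\otimes_AM)$ is finite dimensional, then $M$ is perfect.
\item $M$ is virtually small if and only if it is proxy small, if and only if it finitely builds $A$.
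\end{enumerate}
\end{lemma}
\begin{proof}
(1) The modules $P$ for which $\RHom_A(M,-\otimes_AP)$ preserves sums form a thick subcategory. It contains $k$ by adjunction, so it contains $A$. Thus $M$ is compact.

(2) It suffices to show that a nonzero perfect module $W$ finitely builds $A$. Since $A\in\Thick k$, we have $k\otimes_AW\neq0$. So if $\xi\colon F\to A$ is the fiber of the coevaluation $A\to W\otimes_AW^\vee$, then $\xi\otimes_Ak=0$. By induction, $\xi^{\otimes\ell}\otimes_AP=0$ whenever $P$ is an iterated extension of $\ell$ shifts of $k$. Taking $P=A$ shows that $A$ is a retract of $\cone(\xi^{\otimes\ell})$, which lies in $\Thick W$.
\end{proof}

\subsection{Pro-$p$ Covers}\label{covers}

For a pro-$p$ group $G$, let $C^*(G)$ be the colimit of the algebras $C^*(B(G/N))$ over the open normal subgroups $N$.

Let $X$ be a finite connected based CW complex, and let $\pi$ be the pro-$p$ completion of $\pi_1X$. An open subgroup $L$ of $\pi$ determines a finite cover $X_L$. For any subgroup $H$ of $\pi$, let $C^*(X_H)$ be the colimit of the $C^*(X_L)$ over the open $L\supseteq H$, and let $\h^*(X_H)$ be its cohomology. For $H=1$ we write $\wt X$. Note that $\h^1(\wt X)=0$, and that $\h^*(X_H)$ vanishes above $\dim X$. If $N$ is normal in $H$, there is a Cartan--Leray spectral sequence
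\[
\h^s(H/N;\h^t(X_N))\Longrightarrow\h^{s+t}(X_H).
\]

\begin{chunk}\label{EM}
Let $P$ be a finite $p$-group and $Y\to BP$ a map. A finite $kP$-module $V$ is an iterated extension of trivial modules. Hence $C^*(Y;V)$ is perfect over $C^*(Y)$, and
\[
C^*(Y)\otimes_{C^*(BP)}C^*(BP;V)\simeq C^*(Y;V);
\]
compare \cite{Dw}. Passing to colimits gives, for $H\leq G$ and $N$ normal in $\pi$,
\[
k\otimes_{C^*(G)}C^*(H)\simeq\CC(G/H)\quad\text{and}\quad C^*(X)\otimes_{C^*(\pi/N)}k\simeq C^*(X_N).
\]
Likewise $C^*(X)\otimes_{C^*(\pi)}C^*(H)\simeq C^*(X_H)$ for $H\leq\pi$.
\end{chunk}

\begin{chunk}\label{analytic}
We use the following facts on $p$-adic analytic pro-$p$ groups \cite{DDMS,Laz,Se1,Se2}. They are finitely presented, and their cohomology with finite coefficients is finite in each degree. They are closed under subgroups, quotients and extensions, and they include the finitely generated virtually nilpotent pro-$p$ groups. A torsion-free one of dimension $d$ is a Poincar\'e duality group of dimension $d$. In such a group, restriction to a proper open subgroup is zero on $\h^d$, because corestriction is bijective in that degree.
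\end{chunk}

\subsection{The Loop Group}

For a cochain algebra $A$, set
\[
\OO_A:=\h(k\otimes_Ak)\quad\text{and}\quad T_A(M):=\h(k\otimes_AM).
\]
Then $\OO_A$ is a graded-commutative Hopf algebra in degrees $\geq0$, and $T_A$ is a cohomological functor from $\D(A)$ to graded $\OO_A$-comodules. We write $\G_A=\Spec\OO_A$ for the corresponding group valued functor on graded-commutative $k$-algebras, and we call graded comodules \emph{representations} of $\G_A$. Morphisms of representations preserve degree.

\begin{chunk}\label{functor}
A map $B\to A$ induces a homomorphism $\G_A\to\G_B$, and $T_A(A\otimes_BM)$ is the restriction of $T_B(M)$. One has $\G_{A\otimes B}=\G_A\times\G_B$ and
\[
T_{A\otimes B}(A)=\h(k\otimes_AA\otimes_Bk)=\OO_B,
\]
with the two factors acting by left and right translation.

If $B=C^*(G)$, then $\OO_B=\CC(G)$ by (\ref{EM}), so representations of $\G_B$ are graded discrete $G$-modules. In this case $T_B(C^*(H))=\CC(G/H)$. For $G=\pi/N$, one has $T_B(C^*(X))=\h^*(X_N)$ with the action by deck transformations.
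\end{chunk}

\begin{chunk}\label{semidirect}
Let $A=C^*(X)$ and $\wt A=C^*(\wt X)$. We claim that
\[
\OO_A^0=\CC(\pi)\quad\text{and}\quad\G_A=\G_{\wt A}\rtimes\pi .
\]
The map $\CC(\pi)\to\OO^0_A$ is injective, because $\pi_1X$ has dense image in $\pi$ and so its composite with $\OO^0_A\to\h^0(\Omega X)$ is injective. Every $\CC(\pi)$-module is flat, so (\ref{EM}) gives $\OO_A\otimes_{\CC(\pi)}k=\OO_{\wt A}$. Since $\h^1(\wt A)=0$, we have $\OO^0_{\wt A}=k$. Thus $\Spec\OO_A^0\to\pi$ has trivial kernel and is a closed embedding \cite[15.3]{Wat}. This proves the first equality. The second follows because $\OO_A^0$ is both a Hopf subalgebra and a Hopf quotient of $\OO_A$.
\end{chunk}

\begin{chunk}\label{loops}
Define $\h_*(\Omega\wt X):=\Ext_{\wt A}(k,k)$, the graded dual of $\OO_{\wt A}$. When $\pi$ is finite, this is the homology of the identity component of $\Omega(X^\wedge_p)$, by \cite{Dw}.

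It is of finite type if and only if $\wt A$ is artinian. Indeed, if $n$ is least with $\h^n(\wt A)$ infinite dimensional, then the layers with $s\geq2$ of the bar filtration are together finite dimensional in degrees below $n$, so $\OO_{\wt A}^{n-1}$ is infinite dimensional. The converse is clear from the same filtration.
\end{chunk}

\subsection{Hopf Algebras of Finite Depth}

In this subsection $U$ is a connected graded cocommutative Hopf algebra of finite type over $k$, with augmentation ideal $U^+$ and antipode $\iota$. ``Central'' is meant in the graded sense. Recall that $U$ is free over each Hopf subalgebra, and so is its graded dual $U^\vee$ \cite{MM}. We say $U$ has \emph{polynomial growth} if its dimension in degrees $\leq n$ is bounded by a polynomial in $n$. Its \emph{depth} is the least $i$ with $\Ext^i_U(k,U)\neq0$.

\begin{chunk}\label{depth}
If $\wt A$ is artinian, then $U=\h_*(\Omega\wt X)$ has finite depth; compare \cite{FHLT}. To see this, put $E=\RHom_{\wt A}(k,k)$. The functor $\RHom_{\wt A}(-,k)$ to $E$-modules is fully faithful on $\Thick k$, which contains $\wt A$. Hence
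\[
\RHom_E(k,E)\simeq\RHom_{\wt A}(k,\wt A)\neq0 .
\]
The spectral sequence starting at $\Ext_U(k,U)$ converges conditionally to the cohomology of the left side, so it cannot be zero.
\end{chunk}

\begin{chunk}\label{elliptic}
We need the following theorem of F\'elix, Halperin, and Thomas \cite{FHT}: \emph{if $U$ has finite depth and polynomial growth, then it is a finitely generated module over a central polynomial subalgebra on finitely many generators}. Here it matters that $k$ has positive characteristic.
\end{chunk}

\begin{lemma}\label{series}
Assume $U$ has finite depth, and that a pro-$p$ group $\pi$ acts continuously on $U$ by Hopf automorphisms. There is a finite sequence
\[
U=U_{(0)}\to U_{(1)}\to\dots\to U_{(n)},\qquad U_{(i+1)}=U_{(i)}/(z_i),
\]
where each $z_i$ is a nonzero central primitive fixed by $\pi$, and $U_{(n)}$ has no nonzero central primitives.
\end{lemma}
\begin{proof}
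The central primitives of a given degree form a finite $\pi$-module, which has a nonzero fixed vector unless it is zero. So we need only show that no such sequence is infinite.

The Hopf subalgebra $Z$ generated by $z_i$ is polynomial or truncated polynomial. Accordingly, $\Ext_Z(k,U_{(i)})$ is a shift of $U_{(i+1)}$, concentrated in $\Ext^1$ or in $\Ext^0$. By change of rings, the depth drops by one in the first case and is unchanged in the second. So in an infinite sequence we may assume, after discarding some terms, that every $z_i$ is nilpotent.

The Hopf kernels $N_i$ of $U\to U_{(i)}$ are then finite dimensional and strictly increasing. Their union $N$ is a normal Hopf subalgebra. As $N_i$ is a Frobenius algebra, $\RHom_{N_i}(k,U)$ is $\operatorname{soc}(N_i)U$, which vanishes in any fixed internal degree for $i\gg0$. Taking the homotopy limit over $i$ gives $\Ext_N(k,U)=0$. Change of rings now gives $\Ext_U(k,U)=0$, a contradiction.
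\end{proof}

\begin{lemma}\label{icc}
Assume $U$ has no nonzero central primitives. Let $\sigma$ be a Hopf automorphism of $U$, and let $U$ act on itself by
\[
u\cdot a=\sum\pm\,u'a\,\sigma\iota(u'').
\]
If $a\neq0$ and $U^+\cdot a=0$, then $\sigma$ is the identity and $a\in k$.
\end{lemma}
\begin{proof}
Let $F_\sigma$ be the sum of the finite dimensional submodules for this action. The coproduct $U\to U\otimes U$ is a module map, by cocommutativity. If $W$ is a finite dimensional submodule of $U\otimes U$, the image of either contraction $W\otimes U^\vee\to U$ is a finite dimensional submodule. Hence $F_\sigma$ is a subcoalgebra.

If $F_{\mathrm{id}}\neq k$, a nonzero element of least positive degree in $F_{\mathrm{id}}$ is primitive. It generates a finite dimensional submodule consisting of primitives, whose elements of top degree are invariant and hence central. This is excluded, so $F_{\mathrm{id}}=k$.

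Since $a\in F_\sigma$, the subcoalgebra $F_\sigma$ is nonzero and so contains $1$. The map $b\otimes c\mapsto b\,\iota(c)$ carries the diagonal action on $F_\sigma\otimes F_\sigma$ to the untwisted action on $U$, so its image lies in $F_{\mathrm{id}}=k$. Taking $c=1$ gives $F_\sigma=k$. Thus $a\in k$, and the invariance of $1$ says that $\sigma\iota$ is a convolution inverse of the identity. So $\sigma\iota=\iota$.
\end{proof}

\section{Obstructions to Finite Building}

\subsection{Filtrations}

In \cite{Pol}, the invariant that obstructs finite building is a support variety. We use instead a class of representations closed under kernels and cokernels. The first lemma is a variant of Ringel's simplification \cite{Rin}.

\begin{lemma}\label{wide}
Let $\cS$ be a full subcategory of the representations of $\G_A$ that is closed under isomorphisms, shifts, kernels and cokernels. If $T_A(M)\in\cS$ and $M$ finitely builds $N$, then $T_A(N)$ has a finite filtration with layers in $\cS$.
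\end{lemma}
\begin{proof}
Let $\cS_a$ consist of the representations having such a filtration with at most $a$ layers. We claim that a morphism $f\colon Y\to Y'$ with $Y\in\cS_a$ and $Y'\in\cS_b$ has kernel in $\cS_a$ and cokernel in $\cS_b$.

For $a=1$, induct on $b$. Choose $Y'_1\subseteq Y'$ in $\cS_{b-1}$ with quotient in $\cS$. The map $Y\to Y'/Y_1'$ has kernel $K$ and cokernel $C$ in $\cS$. Now $\ker f=\ker(K\to Y_1')$, and $\coker f$ is an extension of $C$ by $\coker(K\to Y_1')$.

For $a>1$, choose $Y_1\subseteq Y$ in $\cS$ with quotient in $\cS_{a-1}$. By the previous case, $f|_{Y_1}$ has kernel $K\in\cS$ and cokernel $C\in\cS_b$. Let $g\colon Y/Y_1\to C$ be the induced map. Then $\coker f=\coker g$, and $\ker f$ is an extension of $\ker g$ by $K$. The claim follows by induction on $a$.

Thus $\bigcup_a\cS_a$ is closed under kernels, cokernels and extensions, and hence under summands. Its preimage under $T_A$ is therefore thick.
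\end{proof}

\begin{chunk}\label{brick}
Suppose that $T_A(M)$ is infinite dimensional, is concentrated in one degree, and has endomorphism ring $k$. Lemma \ref{wide} applies to the finite sums of its shifts. So if $M$ finitely builds $N$, each graded piece of $T_A(N)$ is zero or infinite dimensional.
\end{chunk}

\begin{lemma}\label{measure}
Let $H$ be a subgroup of a pro-$p$ group $G$. If the base point is the only finite orbit of $H$ on $G/H$, then $\End_G\CC(G/H)=k$.
\end{lemma}
\begin{proof}
An endomorphism is determined by its composite $\mu$ with evaluation at the base point, and $\mu$ is an $H$-invariant functional. Let $E\subseteq G/H$ be an open and closed set missing the base point. Its stabilizer $H'$ is open in $H$, so $H'$ has no fixed point in $E$. As $E$ is an inverse limit of finite $H'$-sets, one of these has no fixed point. Therefore $E$ is a finite disjoint union of open and closed sets that $H'$ permutes in orbits of size divisible by $p$, and $\mu(1_E)=0$. So $\mu$ is a multiple of evaluation at the base point.
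\end{proof}

\subsection{Subgroups and Quotients of Pro-$p$ Groups}

We give two sources of pairs to which Lemma \ref{measure} applies. The first is the pro-$p$ version of an argument of McLain \cite{McL}.

\begin{lemma}\label{mclain}
A finitely generated pro-$p$ group $\pi$ that is not virtually nilpotent has an infinite quotient in which every nontrivial conjugacy class is infinite.
\end{lemma}
\begin{proof}
Let $N$ be the closure of the union of a chain of normal subgroups. If $\pi/N$ is virtually nilpotent, it is finitely presented, so $N/N^p[N,\pi]$ is finite and $N$ is a member of the chain. By Zorn's lemma, $\pi$ therefore has a quotient $G$ that is not virtually nilpotent while all proper quotients of $G$ are.

Suppose a nontrivial conjugacy class of $G$ is finite. It generates a normal subgroup $Z$ with open centralizer, and $G/Z$ is virtually nilpotent. Then an open subgroup of $G$ is a central extension of a nilpotent group, which is a contradiction.
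\end{proof}

\begin{proposition}\label{carter}
Let $G$ be a pro-$p$ group with an open subgroup $G_0$ of finite cohomological dimension. If $G$ is not virtually nilpotent, it has an analytic subgroup $H$ of infinite index whose only finite orbit on $G/H$ is the base point.
\end{proposition}
\begin{proof}
For analytic $H$, the orbit of $gH$ is finite if and only if $H\cap gHg^{-1}$ has dimension $\dim H$, that is, if and only if $g$ commensurates $H$. So we seek an analytic subgroup of infinite index that is its own commensurator.

If $G$ is analytic, its Lie algebra is not nilpotent, so a Cartan subalgebra $\mathfrak h$ is proper. Let $H$ be the stabilizer of $\mathfrak h$ under the adjoint action. As $\mathfrak h$ is self-normalizing, it is the Lie algebra of $H$. An element commensurating $H$ stabilizes $\mathfrak h$ and so lies in $H$.

Assume now that $G$ is not analytic. The group $G_0$ is torsion-free, and by (\ref{analytic}) its analytic subgroups have bounded dimension. Let $d$ be the largest such dimension, and let $H\leq G_0$ be any analytic subgroup of dimension $d$. Since $\h^*(H)$ is finite dimensional, there is an open subgroup $L$ of $G_0$ containing $H$ such that $\h^*(L)\to\h^*(H)$ is surjective. The same then holds for every subgroup between $H$ and $L$.

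First, $H$ has finite index in its normalizer in $G$. Indeed, put $L'=N_L(H)$. By the surjectivity above, the Lyndon--Hochschild--Serre spectral sequence gives
\[
\h^*(L')\cong\h^*(L'/H)\otimes\h^*(H).
\]
So $L'/H$ has finite cohomological dimension. If it were nontrivial it would contain $\Z_p$, whose preimage would be analytic of dimension $d+1$. Hence $L'=H$.

Next, suppose $g\in L$ commensurates $H$, and let $\Lambda$ be the abstract group generated by $H$ and $g$. We show that $\Lambda$ normalizes an open subgroup of $H$; this is a special case of a theorem in \cite{CKRW}. Make $\Lambda/H$ into a connected $\Lambda$-graph in which the neighbors of the base point are the finitely many cosets in $HgH\cup Hg^{-1}H$. Choose an open normal subgroup $N$ of $G$ such that these cosets stay distinct in $G/HN$. An element of $N$ that fixes a vertex then fixes its neighbors, and so fixes every vertex. Thus $H\cap N$ is normal in $\Lambda$.

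By the first step, applied to $H\cap N$, the index of $H$ in $\Lambda$ is finite. So $\Lambda$ is a closed analytic subgroup of $L$ of dimension $d$, and $\h^d(\Lambda)\to\h^d(H)$ is surjective. By (\ref{analytic}), $\Lambda=H$.

We have shown that the commensurator $C$ of $H$ in $G$ satisfies $C\cap L=H$. Hence $H$ has finite index in $C$. So $C$ is closed, analytic and its own commensurator. It has infinite index because $G$ is not analytic.
\end{proof}

\subsection{The Regular Representation}

The next theorem supplies the growth estimate that an arbitrary finite building does not give directly.

\begin{theorem}\label{key}
Let $U$ be a connected graded cocommutative Hopf algebra of finite type and finite depth. Let $\pi$ be a finitely generated virtually nilpotent pro-$p$ group acting continuously on $U$ by Hopf automorphisms. Set $\wt\G=\Spec U^\vee$ and $\G=\wt\G\rtimes\pi$, and let $\G\times\G$ act on the coordinate ring $\OO$ of $\G$ through $(a,b)\cdot x=axb^{-1}$.

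If $U$ does not have polynomial growth, there is a full subcategory $\cS$ of the representations of $\G\times\G$ that contains $\OO$, is closed under isomorphisms, shifts, kernels and cokernels, and does not contain $k$.
\end{theorem}
\begin{proof}
Take a sequence as in Lemma \ref{series}. If $U_{(n)}=k$, the Hilbert series of $U$ is a product of $n$ Hilbert series of monogenic algebras, so $U$ has polynomial growth. Hence $U_{(n)}\neq k$.

Put $S_i=U_{(i)}^\vee$ and $\G_i=\Spec S_i$. The kernel $\K_i$ of $\G_i\to\G_{i+1}$ corresponds to the Hopf algebra generated by $z_i$. It is central and fixed pointwise by $\pi$. It is killed by $p$, since its $p$th power map is given by $z_i\mapsto pz_i=0$.

Let $\pi_0$ be the kernel of the action of $\pi$ on $U_{(n)}$. Let
\[
S=S_n\otimes\CC(\pi/\pi_0)\subseteq\OO
\]
be the coordinate ring of the quotient $\G_n\rtimes(\pi/\pi_0)$ of $\G$, and let $I$ be its augmentation ideal. Then $\OO$ is a $(\G\times\G)$-equivariant $S$-module. Let $\cS$ consist of the representations that underlie equivariant $S$-module subquotients of finite sums of shifts of $\OO$. The main point is that every morphism of representations between two such subquotients is $S$-linear.

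\medskip
\emph{Step 1: Equivariant modules.} The algebra $\OO=U^\vee\otimes\CC(\pi)$ is faithfully flat over $S$. For an equivariant $S$-module $Y$, the fundamental theorem of Hopf modules, applied to the first factor of $\G\times\G$, gives a natural isomorphism
\[
\OO\otimes_SY\cong\OO\otimes(Y/IY).
\]
On $1\otimes Y$ it is the coaction followed by the projection; compare \cite{Tak}. Hence:
\begin{enumerate}[(a)]
\item the functor $Y\mapsto Y/IY$ is exact;
\item $IY$ contains no nonzero subrepresentation of $Y$;
\item $S$ acts faithfully on $Y$ if $Y\neq0$.
\end{enumerate}
Since $S\neq k$, property (c) shows that $k\notin\cS$.

\medskip
\emph{Step 2: The image $\Theta$ of $\pi_0$ in $\operatorname{Aut}\wt\G$ is finite.} Suppose $\sigma\in\pi$ acts trivially on $\G_{i+1}$. For a point $a$ of $\G_i$ we have $\sigma(a)=ac$ with $c$ in $\K_i$, and so $\sigma^p(a)=ac^p=a$. Thus $\Theta$ has exponent dividing $p^n$. It is also a finitely generated virtually nilpotent pro-$p$ group, so it is finite.

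\medskip
Let $\HH=\wt\G\times_{\G_n}\wt\G$. This subgroup of $\G\times\G$ preserves $I$. For each $\sigma\in\Theta$, the homomorphism
\[
\wt\G\to\HH,\qquad a\mapsto(a,\sigma^{-1}(a)),
\]
makes every representation of $\HH$ into a graded $U$-module. We call this the \emph{$\sigma$-action}. Note that $U^+$ lowers cohomological degree.

Call a graded $U$-module $V$ \emph{divisible} if $U^+V=V$, and \emph{reduced} if it has no nonzero divisible subquotient. Divisibility passes to quotients, sums and extensions. Trivial modules are reduced. A module is reduced if it has a descending filtration with reduced layers that is finite in each degree, because a divisible subquotient must equal every term of its induced filtration.

\medskip
\emph{Step 3: For $Y\in\cS$, the module $IY$ is divisible for every $\sigma$-action.} On $S$, each $\sigma$-action is induced by the conjugation action of $\G_n$. It is linear over $\CC(\pi/\pi_0)$, so $I/U^+I$ is a module over that ring. We show that its localization at each $g\in\pi/\pi_0$ is zero.

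For $g\neq1$, the localization of $I$ is $S_n$, with the action dual to that of Lemma \ref{icc} for the automorphism $g$ of $U_{(n)}$. This automorphism is not the identity, by the choice of $\pi_0$. For $g=1$, the localization is dual to $U_{(n)}^+$ with the adjoint action. In both cases Lemma \ref{icc} says that the dual has no nonzero invariants. Thus $I$ is divisible.

Since $Y$ is bounded below, it is the union of the submodules $Y^{\leq j}$, each a finite extension of trivial modules. So $I\otimes Y$ is divisible, and so is its quotient $IY$.

\medskip
\emph{Step 4: For $Y\in\cS$, the $\HH$-representation $Y/IY$ has a finite filtration in which each layer is reduced for some $\sigma$-action.} Let $Q_i=U^\vee/S_i^+U^\vee$ be the coordinate ring of the kernel of $\wt\G\to\G_i$, with $\wt\G$ acting by conjugation. We show by induction on $i$ that $E\otimes Q_i$ is reduced for every bounded below trivial module $E$.

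This is clear for $Q_0=k$. The image $R$ of $S_i$ in $Q_{i+1}$ is a quotient of the coordinate ring of the central subgroup $\K_i$, so $R$ is a trivial module. Also $Q_{i+1}/R^+Q_{i+1}=Q_i$. The filtration of $E\otimes Q_{i+1}$ by the submodules $E\otimes R^{\geq m}Q_{i+1}$ is finite in each degree, and its layers are quotients of the modules $E\otimes R^m\otimes Q_i$. This completes the induction.

Let $\pi_\sigma$ be the open and closed set of elements of $\pi_0$ that induce $\sigma$. As representations of $\HH$,
\[
\OO/I\OO=\bigoplus_{\sigma\in\Theta}Q_n\otimes\CC(\pi_\sigma).
\]
For $g\in\pi_\sigma$ we have $a\,(xg)\,\sigma^{-1}(a)^{-1}=(axa^{-1})g$. So on the summand indexed by $\sigma$, the $\sigma$-action is conjugation on $Q_n$ and is trivial on $\CC(\pi_\sigma)$. That summand is therefore reduced for the $\sigma$-action. By (a), $Y/IY$ is a subquotient of a finite sum of shifts of these summands, which gives the filtration.

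\medskip
\emph{Step 5: Conclusion.} Let $f\colon Y\to Y'$ be a morphism of representations, with $Y,Y'\in\cS$. The image of $IY$ in $Y'/IY'$ is an $\HH$-subrepresentation, and it is divisible for every $\sigma$-action by Step 3. Going down the filtration of Step 4 shows that it is zero. Thus $f(IY)\subseteq IY'$.

It follows that the morphism of representations
\[
S\otimes Y\to Y',\qquad s\otimes y\mapsto f(sy)-sf(y),
\]
takes values in $IY'$. By (b) it is zero. So $f$ is $S$-linear, and its kernel and cokernel lie in $\cS$.
\end{proof}

\section{Virtually Small Diagonals}

We say that an artinian cochain algebra $A$ \emph{has virtually small diagonal} if $A$ is virtually small in $\D(A\otimes A)$. By Lemma \ref{hopkins}, this means that $A$ finitely builds $A\otimes A$ there.

\begin{slemma}\label{formal}
Let $A$ be artinian with virtually small diagonal.
\begin{enumerate}
\item Every object of $\D^f(A)$ is proxy small.
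\item $A\otimes A$ has virtually small diagonal.
\item If $B\to A$ is a map with $B$ artinian and $A$ perfect over $B$, then $B$ has virtually small diagonal.
\end{enumerate}
\end{slemma}
\begin{proof}
(1) Applying $-\otimes_AM$ shows that $M$ finitely builds $A\otimes M$, which has a shift of $A$ as a summand when $M\neq0$.

(2) The external tensor product is exact in each variable, so the hypothesis can be applied in one factor at a time.

(3) Over $B\otimes B$, the module $B$ finitely builds $A$, and $A$ finitely builds the nonzero perfect module $A\otimes A$.
\end{proof}

\begin{slemma}\label{nilpotent}
Let $G$ be a finitely generated torsion-free nilpotent pro-$p$ group. Then $C^*(G)$ is artinian and has virtually small diagonal.
\end{slemma}
\begin{proof}
It is artinian by (\ref{analytic}). Choose a central series $1=G_0\leq\dots\leq G_d=G$ with factors $\Z_p$, and set $H_i=\{(a,b)\in G\times G: ab^{-1}\in G_i\}$. Then $H_0$ is the diagonal, $H_d=G\times G$, and $H_i$ is normal in $H_{i+1}$ with quotient $\Z_p$. The difference operator on $\CC(\Z_p)$ is surjective with kernel $k$. By Shapiro's lemma it yields an exact triangle
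\[
C^*(H_{i+1})\to C^*(H_i)\to C^*(H_i)\to
\]
of modules over $C^*(H_{i+1})$, and so over $C^*(G\times G)$. Thus $C^*(H_0)$ finitely builds $C^*(H_d)$.
\end{proof}

For the rest of the section, $X$ is a finite connected CW complex and $\pi$ is the pro-$p$ completion of its fundamental group. Set
\[
A=C^*(X),\qquad\wt A=C^*(\wt X),\qquad U=\h_*(\Omega\wt X).
\]
For finite $\pi$ the next result is due to Benson, Greenlees, and Shamir \cite{BGS}. We use a relative form of their method, which is to lift powers of central elements of $U$ to Hochschild cohomology.

\begin{sproposition}\label{positive}
If $\pi$ is virtually nilpotent and $U$ has polynomial growth, then $A$ has virtually small diagonal.
\end{sproposition}
\begin{proof}
By (\ref{EM}) and Lemma \ref{formal}(3), we may replace $X$ by $X_L$ for an open normal subgroup $L$; this does not change $U$. So assume that $\pi$ is torsion-free and nilpotent. Set $B=C^*(\pi)$ and $A^e=A\otimes_BA$. By Lemma \ref{nilpotent} and base change along $B\otimes B\to A\otimes A$, the module $A^e$ finitely builds $A\otimes A$. It therefore suffices to show that $A$ finitely builds $A^e$ in $\D(A^e)$.

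By (\ref{loops}), $\wt A\simeq A\otimes_Bk$ is artinian. Applying (\ref{bar}) to the $B$-module $A$ shows that $A^e$ is an iterated extension of one copy of $\wt A$ and finitely many $\shift^{-n}\wt A$ with $n>0$. So $A^e$ is artinian, and by Lemma \ref{hopkins} we need only build a nonzero perfect $A^e$-module from $A$.

Each point $x\in X$ gives an augmentation $A\to k_x$, and $A$ is the homotopy limit of the $k_x$. Base change along $A\to k_x$ in the second factor of $A^e$ gives a local system of $E_1$-algebras on $X$,
\[
\mathcal E_x=\RHom_{A\otimes_Bk_x}(k_x,k_x)\simeq\RHom_{A^e}(A,k_x),
\]
whose homotopy limit is $\RHom_{A^e}(A,A)$. Its homology at the base point is $U$. So there is a multiplicative spectral sequence with local coefficients and finitely many columns,
\[
\h^*(X;U)\Longrightarrow\Ext_{A^e}(A,A),
\]
whose edge map to $U$ sends $\eta$ to $\eta\otimes_Ak$.

By (\ref{depth}) and (\ref{elliptic}), $U$ is a finite module over the subalgebra generated by finitely many central elements, which we may take of positive even degree. As $U$ is finitely generated and $k$ is finite, the monodromy acts on $U$ through a finite group. Taking elementary symmetric functions of the orbits gives invariant central elements $y_1,\dots,y_r$ of positive even degree such that $U$ is finite over $k[y_1,\dots,y_r]$. These elements are central on the second page of the spectral sequence. Each differential is a derivation, so it kills the $p$th power of an even central element. After replacing the $y_i$ by powers, we may thus lift them to classes $\eta_i\in\Ext_{A^e}(A,A)$.

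Regard $A^e$-modules as $A$-bimodules over $B$, and set
\[
K_i=\cone(\eta_i)\otimes_A\dots\otimes_A\cone(\eta_1),\qquad K_0=A .
\]
Then $K_i$ is the cone of a map from $K_{i-1}$ to a shift of itself, so $A$ finitely builds $K_r$. The class $\eta_i$ induces a natural transformation from the identity of $\D(\wt A)$ to an even shift, with value $y_i$ at $k$. Hence the $U$-module $\Ext_{\wt A}(K_i\otimes_Ak,k)$ is, up to shifts, an extension of the kernel by the cokernel of $y_i$ on $\Ext_{\wt A}(K_{i-1}\otimes_Ak,k)$. By induction it is finitely generated, nonzero, and killed by powers of $y_1,\dots,y_i$.

For $i=r$ this module is therefore nonzero and finite dimensional. It is dual to $\h(k\otimes_{A^e}K_r)$. So $K_r$ is nonzero, and it is perfect by Lemma \ref{hopkins}(1).
\end{proof}

The next proof follows an idea of \cite{Pol}: lift an operator to a self-map of the residue field, and use its cone as a test object.

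\begin{sproposition}\label{finitecover}
If $\pi$ is virtually nilpotent and every object of $\D^f(A)$ is virtually small, then $\wt A$ is artinian.
\end{sproposition}
\begin{proof}
Let $G=\pi/N$ be a quotient of $\pi$, and let $c$ be a central element of the augmentation ideal of $k[[G]]$. We first show that a power of $c$ kills $\h^*(X_N)$.

Write $T$ for restriction to $C^*(G)$ followed by $T_{C^*(G)}$. The map
\[
T\colon\Hom_{\D(A)}(k,k)\to\End_G\CC(G)
\]
is dual to the inclusion $\CC(G)\subseteq\OO_A^0$ of (\ref{semidirect}), so it is surjective. Choose $x$ such that $T(x)$ is the action of $c$. Then $T(\cone(x))$ consists of the kernel and the cokernel of $c$ on $\CC(G)$, in adjacent degrees. It is killed by $c$, and it is nonzero because $c$ kills the constants. By hypothesis and Lemma \ref{hopkins}, $\cone(x)$ finitely builds $A$. So a power of $c$ kills $T(A)=\h^*(X_N)$.

Now let $1=Z_0\leq\dots\leq Z_m$ be the upper central series of an open normal nilpotent subgroup $Z_m$ of $\pi$. We show by descending induction on $i$ that $V=\h^*(X_{Z_i})$ is finite dimensional. For $i=m$ the cover is finite.

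For $i<m$, put $G=\pi/Z_i$ and $Z=Z_{i+1}/Z_i$. The group $Z$ is finitely generated and abelian, and each $z\in Z$ has finitely many conjugates $z_j$ in $G$. The elementary symmetric functions of the $z_j-1$ are central in $k[[G]]$, so they act nilpotently on $V$. Hence so does $z-1$.

Suppose $t$ is least with $V^t$ infinite dimensional. The spectral sequence
\[
\h^s(Z;V^t)\Longrightarrow\h^{s+t}(X_{Z_{i+1}})
\]
and the induction hypothesis show that $(V^t)^Z$ is finite dimensional. This space is the common kernel of finitely many commuting nilpotent operators on $V^t$. So $V^t$ is finite dimensional, a contradiction. The case $i=0$ is the assertion.
\end{proof}

\section{The Main Results}

Let $X$ be a finite connected CW complex, and let $\pi$ be the pro-$p$ completion of $\pi_1X$. We call $X$ a \emph{complete intersection at $p$} if $\pi$ is virtually nilpotent and $\h_*(\Omega\wt X)$ has polynomial growth. For finite $\pi$, this is the growth condition (gci) of \cite{BGS} for $X^\wedge_p$.

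Virtual smallness of the diagonal, and of all finitely generated modules, appear as the conditions (bci) and (qci) in \cite{GHS}. The question of Dwyer, Greenlees, and Iyengar \cite[9.10]{DGI2} thus has the following topological form.

\begin{squest}\label{question}
Does virtual smallness, of bimodules or of modules, force a space to be a complete intersection at $p$?
\end{squest}

Theorem \ref{main} answers this for bimodules. Theorems \ref{prop} and \ref{single} concern modules.

\begin{stheorem}\label{main}
Let $X$ be a finite connected CW complex. The following are equivalent.
\begin{enumerate}
\item $X$ is a complete intersection at $p$.
\item $C^*(X)$ is virtually small over $C^*(X\times X)$.
\item Every object of $\D^f(C^*(X\times X))$ is proxy small.
\end{enumerate}
When they hold, every object of $\D^f(C^*(X))$ is proxy small.
\end{stheorem}
\begin{proof}
Put $A=C^*(X)$, so that $C^*(X\times X)\simeq A\otimes A$.

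$(1)\implies(2)$: This is Proposition \ref{positive}.

$(2)\iff(3)$: Parts (1) and (2) of Lemma \ref{formal} give (3) and the last assertion. The converse is immediate.

$(2)\implies(1)$: By Lemma \ref{hopkins}, $A$ finitely builds $A\otimes A$.

Suppose that $\pi$ is not virtually nilpotent. Let $G=\pi/N$ be a quotient as in Lemma \ref{mclain}, and let $B=C^*(G)$. After restriction, $A$ finitely builds $A\otimes A$ in $\D(A\otimes B)$. By (\ref{functor}),
\[
T_{A\otimes B}(A)=\CC(G)\quad\text{and}\quad T_{A\otimes B}(A\otimes A)=\h^*(X_N).
\]
Endomorphisms of the first representation commute with left and right translation by $G$. By Lemma \ref{measure}, applied to the diagonal subgroup of $G\times G$, they are scalars. As $G$ is infinite and $\h^0(X_N)=k$, this contradicts (\ref{brick}). Hence $\pi$ is virtually nilpotent.

By Lemma \ref{formal}(1) and Proposition \ref{finitecover}, $C^*(\wt X)$ is artinian. So $U=\h_*(\Omega\wt X)$ has finite type and finite depth, by (\ref{loops}) and (\ref{depth}). By (\ref{semidirect}), $\G_A=\Spec U^\vee\rtimes\pi$. Suppose that $U$ does not have polynomial growth, and let $\cS$ be given by Theorem \ref{key}. It contains $T_{A\otimes A}(A)=\OO_A$. By Lemma \ref{wide}, $T_{A\otimes A}(A\otimes A)=k$ has a filtration with layers in $\cS$. Thus $k\in\cS$, a contradiction.
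\end{proof}

The theorem extends to the spaces that are the main concern of \cite{BGS}.

\begin{scorollary}\label{groups}
Let $G$ be a compact Lie group, for instance a finite group. The following are equivalent.
\begin{enumerate}
\item $\h_*(\Omega BG^\wedge_p)$ has polynomial growth.
\item $C^*(BG)$ is virtually small over $C^*(BG\times BG)$.
\item Every object of $\D^f(C^*(BG\times BG))$ is virtually small.
\end{enumerate}
\end{scorollary}
\begin{proof}
Embed $G$ in $L=SU(n)$, and let $X=L/G$, a closed connected manifold with finite fundamental group. The fibration $X\to BG\to BL$ is preserved by $p$-completion, and it gives fibrations
\[
\Omega X^\wedge_p\to\Omega BG^\wedge_p\to L^\wedge_p\quad\text{and}\quad\Omega L^\wedge_p\to\Omega X^\wedge_p\to\Omega BG^\wedge_p .
\]
Their Serre spectral sequences show that (1) holds if and only if $X$ is a complete intersection at $p$.

Put $P=C^*(BL)$, $R=C^*(BG)$ and $A=C^*(X)\simeq R\otimes_Pk$. The ring $\h(P)$ is polynomial and $\h(R)$ is a finite module over it. In particular $k$ is perfect over $P$, and $A\otimes A$ is perfect over $R\otimes R$. For a nonzero $M$ in $\D^f(R\otimes R)$, its base change
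\[
M'=M\otimes_{P\otimes P}k
\]
lies in $\D^f(A\otimes A)$, is nonzero by (\ref{bar}), and is finitely built by $M$ over $R\otimes R$.

$(1)\implies(3)$: By Theorem \ref{main}, $M'$ finitely builds $A\otimes A$. Hence so does $M$.

$(3)\implies(2)$: This is clear.

$(2)\implies(1)$: By base change, $R'$ is virtually small over $A\otimes A$. Now $R'$ is the cochain algebra of the homotopy fiber $(L\times L)/G\cong L\times X$ of $BG\to BL\times BL$. This fiber maps to $X\times X$ by $(s,x)\mapsto(sx,x)$. As $L$ is connected, each map $x\mapsto(sx,x)$ is homotopic to the diagonal. A finite cell structure on $L$ therefore exhibits $R'$ as an iterated extension of shifts of the bimodule $A$. So $A$ has virtually small diagonal, and Theorem \ref{main} applies.
\end{proof}

For pro-$p$ groups, Pollitz's theorem \cite[5.2]{Pol} has an exact analogue, with virtually nilpotent groups in the role of complete intersections.

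\begin{stheorem}\label{prop}
Let $G$ be a pro-$p$ group with $\h^*(G)$ finite dimensional. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually nilpotent.
\item $C^*(G)$ has virtually small diagonal.
\item Every object of $\D^f(C^*(G))$ is proxy small.
\end{enumerate}
\end{stheorem}
\begin{proof}
The group $G$ is finitely generated and has finite cohomological dimension, so it is torsion-free. Put $B=C^*(G)$.

$(1)\implies(2)$: Apply Lemma \ref{nilpotent} to an open normal nilpotent subgroup, and then use (\ref{EM}) and Lemma \ref{formal}(3).

$(2)\implies(3)$: This is Lemma \ref{formal}(1).

$(3)\implies(1)$: If $G$ is not virtually nilpotent, take $H$ as in Proposition \ref{carter}. Then $C^*(H)$ lies in $\D^f(B)$ by (\ref{analytic}). The representation $T_B(C^*(H))=\CC(G/H)$ is infinite dimensional, and its endomorphism ring is $k$ by Lemma \ref{measure}. Since $T_B(B)=k$, it follows from (\ref{brick}) that $C^*(H)$ does not finitely build $B$. By Lemma \ref{hopkins}, it is not proxy small.
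\end{proof}

\begin{stheorem}\label{single}
Let $X$ be a finite connected CW complex such that every object of $\D^f(C^*(X))$ is virtually small. Then $\pi$ is virtually nilpotent if and only if $\h^*(\wt X)$ is finite dimensional. In particular, if $\h_*(\Omega\wt X)$ has polynomial growth, then $X$ is a complete intersection at $p$.
\end{stheorem}
\begin{proof}
One implication is Proposition \ref{finitecover}. For the other, assume $\h^*(\wt X)$ is finite dimensional, and choose an open subgroup $L$ of $\pi$ with $\h^*(X_L)\to\h^*(\wt X)$ surjective. The Cartan--Leray spectral sequence gives
\[
\h^*(X_L)\cong\h^*(L)\otimes\h^*(\wt X),
\]
so $L$ has finite cohomological dimension.

Suppose $\pi$ is not virtually nilpotent, and take $H\leq\pi$ as in Proposition \ref{carter}. Put $A=C^*(X)$ and $M=C^*(X_H)$. The cohomology of $M$ is bounded, and it is of finite type by (\ref{analytic}) and the Cartan--Leray spectral sequence. By (\ref{EM}) and (\ref{functor}), $T_A(M)=\CC(\pi/H)$. As in the previous proof, $M$ is not virtually small, a contradiction.

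The last assertion now follows from (\ref{loops}).
\end{proof}

\begin{sexample}
Let $\phi\in SL_2(\Z)$ be hyperbolic and congruent to the identity modulo $p^2$, and let $X$ be the mapping torus of $\phi$ acting on the $2$-torus. Then $\pi=\Z_p^2\rtimes\Z_p$ and $C^*(X)\simeq C^*(\pi)$. The cohomology ring of $X$ is exterior on three generators, like that of the $3$-torus. The algebra $\Ext_{C^*(X)}(k,k)=k[[\pi]]$ is noetherian, and its associated graded ring is a polynomial ring.

Nevertheless, no positive power of $\phi$ fixes a nonzero vector of $\Z_p^2$. By Lemma \ref{measure} and (\ref{brick}), the cochains on the zero section $S^1\subseteq X$ are not virtually small over $C^*(X)$. So proxy smallness is not determined by the cohomology ring, and virtual nilpotence in our theorems cannot be weakened to polynomial growth of the completed group algebra.
\end{sexample}

\begin{sremark}\label{open}
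We do not know whether virtual smallness of all objects of $\D^f(C^*(X))$ always implies that $X$ is a complete intersection at $p$, even for simply connected $X$. By Theorem \ref{main}, this is the same as asking whether that property passes from $X$ to $X\times X$.
\end{sremark}

\end{document}
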